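\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\maj}{\mathrm{maj}}

\begin{document}

\title[A short proof that near-unanimity is decidable]
{A short proof that the existence of a near-unanimity function is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of Zhuk's theorem that bounds the arity of a
near-unanimity function admitted by a finite set of relations. If relations of arity at most
$q\ge 2$ on a $k$-element set admit such a function, then they admit one of every arity
greater than $q^{3^k-1}$.
\end{abstract}

\maketitle

\section{Preamble}

A function of three or more variables is a \emph{near-unanimity function} if it returns $b$
whenever all its arguments, with at most one exception, are equal to $b$. A clone that contains
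such a function is determined by relations of bounded arity \cite{BP}, and relations that
admit one have a tractable constraint satisfaction problem \cite{FV,JCC}. This leads to
\textbf{NUF-Problem}, which asks whether a given finite set of relations admits a
near-unanimity function. The difficulty is that the arity of the function is not given.

Mar\'oti \cite{Maroti} settled the analogous question for clones given by generators.
\textbf{NUF-Problem} itself was shown to be decidable by Barto \cite{Barto} and,
independently, by Zhuk \cite{Zhuk}. For relations of maximal arity $q$ on $k$ elements, Zhuk
proved that it suffices to test the arity $(kq)^{2^{2k^2}+2}$. Barto and Bul\'in \cite{BB}
lowered this to $\frac12(2q-2)^{3^k}+1$ for $q\ge2$. Double exponential growth in $k$ cannot be
avoided \cite{Zhuk,BD}.

The proofs in \cite{Zhuk} and \cite{BB} start from a formula that defines a relation of large
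arity. They rewrite it into a tree, extract a chain from the tree, and pump the chain. The
rewriting is the hard step. It needs a loop lemma and a delicate termination argument, because
opening one cycle of the formula duplicates the others. The proof in \cite{Barto} passes to binary
relations on a power of the domain and uses J\'onsson terms and $(2,3)$-systems.

In this paper we prove Zhuk's theorem, with a bound that is no larger than that of \cite{BB},
without any of these tools. We work inside the set $S$ of all $n$-ary functions that preserve the
given relations. One pumping argument for trees gives a locally consistent family of
subsets of $S$, and one argument about cycles shrinks this family to a single function.
The second argument is short because each local constraint is expressed by an equivalence
relation on the same set $S$, so that it is always possible to stand still or to step back.
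No result from the literature is used.

The ideas have the following sources. The plan of finding the function as a solution of a
constraint problem that is consistent on trees is Barto's \cite{Barto}. Pumping was used for this
problem in \cite{Barto,Zhuk}, and the count of $3^k$ pairs of disjoint sets comes from \cite{BB}.
We apply it to the whole tree instead of a chain. Absorbing sets, the splicing of walks in
Lemma~\ref{cycle}, and the passage to a terminal component in Section~6 are adapted from
the work of Barto and Kozik on Prague strategies \cite{BKcd,BKbw}. A related general theorem on absorbing
subinstances is in \cite[Section~7]{Kozik}. What we contribute is the setting in which these
ideas suffice in their most elementary form. The papers \cite{Barto,BB} also prove
stronger statements about J\'onsson terms, which we do not reprove.

\section{Structure of the paper}

Section 3 fixes the notation, states the bound, and deduces Zhuk's theorem from it.

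Section 4 introduces consistent families and states two theorems about them. The first says that
a suitable family exists, and the second describes the minimal families. The bound is derived
there from these two theorems.

Section 5 proves the first theorem by bounding the number of constants that are needed to make a
tree unsolvable. Section 6 proves the second theorem and does not depend on Section 5.

\section{Main results}

We follow the notation of \cite{Zhuk}. Let $k\ge2$ and $E_k=\{0,1,\ldots,k-1\}$. We write
$P_k^n$ for the set of functions $E_k^n\to E_k$, and $R_k$ for the set of all relations
(predicates) on $E_k$. Functions are applied to tuples and to maps coordinatewise. A function
$f\in P_k^n$ \emph{preserves} a relation $\rho$ if $f(\alpha_1,\ldots,\alpha_n)\in\rho$ for all
$\alpha_1,\ldots,\alpha_n\in\rho$. For a finite set $G\subseteq R_k$, let $\Pol(G)$ be the set
of functions that preserve every relation of $G$, and let $ar(G)$ be the largest arity of a
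relation of $G$.

Let $n\ge3$. A tuple $x\in E_k^n$ is \emph{near-unanimous} if at least $n-1$ of its entries have
the same value. This value is denoted by $\maj(x)$. Let $NUF_k^n$ be the set of $f\in P_k^n$ such that
$f(x)=\maj(x)$ for every near-unanimous $x$, and let $NUF_k=\bigcup_{n\ge3}NUF_k^n$.

\begin{theorem}\label{main}
Suppose $q\ge2$, $G\subseteq R_k$ is a finite set of relations of arity at most $q$, and
$NUF_k\cap\Pol(G)\ne\varnothing$. Then $NUF_k^n\cap\Pol(G)\ne\varnothing$ for every
$n>q^{3^k-1}$.
\end{theorem}

\begin{corollary}[Zhuk]
Suppose $G\subseteq R_k$ is finite, $ar(G)\ge1$, and $n=(k\cdot ar(G))^{2^{2k^2}+2}$. Then
$$NUF_k\cap\Pol(G)\ne\varnothing\iff NUF_k^n\cap\Pol(G)\ne\varnothing.$$
In particular, \textbf{NUF-Problem} is decidable.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $q=k\cdot ar(G)$ and note that $3^k-1<2^{2k^2}+2$. The converse
implication is trivial. The right side can be tested by listing $P_k^n$. In the excluded cases, where $k=1$ or $G$
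has no relation of positive arity, every function preserves $G$ and there is nothing to decide.
\end{proof}

\section{Main statements}

For the rest of the paper we fix $G$, $q$, $n$ as in Theorem \ref{main} and a near-unanimity
function $t\in\Pol(G)$. Its arity $N$ may be much larger than $n$. Put
$$X=E_k^n,\qquad S=\Pol(G)\cap P_k^n.$$
Thus $S$ is a finite set of maps $X\to E_k$. It contains the $n$ projections, and
$t(f_1,\ldots,f_N)\in S$ for all $f_1,\ldots,f_N\in S$.

A \emph{scope} is a nonempty set $u\subseteq X$ with $|u|\le q$. Two different scopes are
\emph{adjacent} if one of them is a one-element subset of the other. For $f,g\in S$ we write
$f\sim_u g$ if $f$ and $g$ agree on $u$. For $D\subseteq S$ put
$$D^u=\{g\in S\mid g\sim_u f\text{ for some }f\in D\}.$$
We call $D$ \emph{$u$-closed} if $D^u=D$. We call $D$ \emph{absorbing} if
$t(f_1,\ldots,f_N)\in D$ whenever $f_1,\ldots,f_N\in S$ and at most one $f_j$ lies outside $D$.

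A family $(C_u)$ of subsets of $S$, indexed by all scopes, is \emph{consistent} if
\begin{enumerate}
\item[(C1)] every $C_u$ is nonempty, $u$-closed and absorbing;
\item[(C2)] $C_w\subseteq (C_u)^w$ for every ordered pair of adjacent scopes $u,w$.
\end{enumerate}
Families are ordered by componentwise inclusion. The next two theorems are proved in
Sections 5 and 6, respectively.

\begin{theorem}\label{exists}
There is a consistent family $(C_u)$ such that $f(x)=\maj(x)$ for every near-unanimous $x\in X$ and
every $f\in C_{\{x\}}$.
\end{theorem}

\begin{theorem}\label{minimal}
Suppose $(C_u)$ is a minimal consistent family. Then every $C_u$ is a single class of $\sim_u$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Take a minimal consistent family $(C_u)$ contained in the family from Theorem~\ref{exists}. By
Theorem \ref{minimal}, all functions in $C_{\{x\}}$ take the same value at $x$. Call this value
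$h(x)$. Then $h\in NUF_k^n$.

Let $u$ be a scope and $x\in u$. By (C2), every function in $C_u$ agrees at $x$ with a function in
$C_{\{x\}}$, and so with $h$. Since $C_u\ne\varnothing$, the function $h$ agrees on $u$ with some
member of $S$.

Now let $\rho\in G$ and $\alpha_1,\ldots,\alpha_n\in\rho$. The tuple
$h(\alpha_1,\ldots,\alpha_n)$ consists of the values of $h$ at no more than $q$ points of $X$.
Hence it equals $f(\alpha_1,\ldots,\alpha_n)$ for some $f\in S$, and it belongs to $\rho$.
Therefore $h\in\Pol(G)$.
\end{proof}

\section{Trees}

By a \emph{tree} we mean a finite rooted tree with the following data. Each vertex $v$ that is not a
leaf has children $v_1,\ldots,v_r$, where $r\le q$, and carries a relation
$\rho_v\subseteq E_k^{r+1}$ preserved by $t$. Each leaf may carry a \emph{pin}, which is a
prescribed value from $E_k$.

A \emph{labeling} is a map $\lambda$ from the vertices to $E_k$ such that
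$(\lambda(v),\lambda(v_1),\ldots,\lambda(v_r))\in\rho_v$ for every non-leaf $v$. A
\emph{solution} is a labeling that respects all pins. Since $t$ is a near-unanimity function that
preserves every $\rho_v$, we have:
\begin{itemize}
\item[$(*)$] if $\lambda_1,\ldots,\lambda_N$ are labelings and each pin is violated by at most one
of them, then $t(\lambda_1,\ldots,\lambda_N)$ is a solution.
\end{itemize}

A tree is \emph{critical} if it has no solution, but acquires one when any single pin is removed.
Every tree without a solution can be made critical by removing zero or more pins.

\begin{lemma}\label{pump}
A critical tree has at most $q^{3^k-1}$ pins.
\end{lemma}

\begin{proof}
For each pin of a critical tree there is a labeling that violates only this pin. So by $(*)$ a
critical tree has fewer than $N$ pins. Hence we may consider a critical tree $T$ whose number of
pins $m$ is the largest possible, and we may assume $m\ge1$.

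Cut $T$ at a vertex $v$. Let $T_v$ be the subtree rooted at $v$, and let $m_v$ be its number of
pins. Let $T^v$ be the rest of $T$, with $v$ kept as a leaf without a pin. Let $I_v$ and $O_v$ be
the sets of values taken at $v$ by the solutions of $T_v$ and of $T^v$, respectively. These sets are
disjoint, because $T$ has no solution. So there are at most $3^k$ possible pairs $(I_v,O_v)$.

We claim that this pair determines $m_v$. Assume that $(I_v,O_v)=(I_z,O_z)$ and $m_v>m_z$. Form a
tree $T'$ by putting a copy of $T_v$ in place of the leaf $z$ of $T^z$. It has no solution, since
$I_v\cap O_z=\varnothing$. Now use that $T$ is critical. After the removal of any one of its pins, $T_v$ has
a solution whose value at $v$ lies in $O_v=O_z$. After the removal of any one of its pins, $T^z$ has a
solution whose value at $z$ lies in $I_z=I_v$. In both cases the solution extends to the other part of $T'$.
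Thus $T'$ is critical and has $m-m_z+m_v>m$ pins, a contradiction.

So $m_v$ takes at most $3^k$ values. Walk from the root of $T$ to a leaf, always choosing a child
with the largest $m_v$. The number $m_v$ goes down from $m$ to $1$. It changes at most $3^k-1$
times, each time by a factor of at most $q$. Hence $m\le q^{3^k-1}$.
\end{proof}

A \emph{tree over $X$} is a tree in which every vertex $v$ has an \emph{address} $x_v\in X$
(addresses may repeat), and the data are determined by the addresses as follows. For a non-leaf $v$,
$$\rho_v=\{(f(x_v),f(x_{v_1}),\ldots,f(x_{v_r}))\mid f\in S\}.$$
This relation is preserved by $t$, because $S$ is closed under $t$. A leaf $v$ has a pin exactly when
$x_v$ is near-unanimous, and then the pin is $\maj(x_v)$. Every $f\in S$ \emph{induces} the labeling
$v\mapsto f(x_v)$.

\begin{lemma}\label{solvable}
Every tree over $X$ has a solution.
\end{lemma}

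\begin{proof}
Otherwise remove pins to make the tree critical. By Lemma \ref{pump}, fewer than $n$ pins remain.
Each of them is violated by at most one of the labelings induced by the $n$ projections. So one of these labelings
respects all the remaining pins, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exists}]
The \emph{root set} of a tree is the set of values of its solutions at the root. For each
$x\in X$, among the trees over $X$ whose root has address $x$, choose a tree $Q_x$ whose root set
$B_x$ has the least size. By Lemma \ref{solvable}, $B_x\ne\varnothing$. In particular, for near-unanimous $x$
we can take $Q_x$ to be a single vertex, so that $B_x=\{\maj(x)\}$. Put
$$C_u=\{f\in S\mid f(y)\in B_y\text{ for all }y\in u\}.$$
This set is $u$-closed, and the condition on near-unanimous tuples holds.

Let $x\in u$. Take a new root with address $x$ and attach to it the trees $Q_y$, $y\in u$. The
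result is a tree over $X$ with root set $\{f(x)\mid f\in C_u\}$. This set is contained in $B_x$, so
by the choice of $Q_x$
$$\{f(x)\mid f\in C_u\}=B_x.$$
Hence $C_u\ne\varnothing$ and $C_{\{x\}}\subseteq(C_u)^{\{x\}}$. Also
$C_u\subseteq C_{\{x\}}\subseteq (C_{\{x\}})^u$. This proves (C2).

It remains to show that $C_u$ is absorbing. Let $f_1,\ldots,f_N\in S$, where $f_j\in C_u$ for all $j\ne l$,
and let $x\in u$. For $j\ne l$ let $\lambda_j$ be a solution of $Q_x$ with the value $f_j(x)$ at the
root. Let $\lambda_l$ be the labeling induced by $f_l$. By $(*)$, $t(\lambda_1,\ldots,\lambda_N)$
is a solution, so $t(f_1(x),\ldots,f_N(x))\in B_x$. Thus $t(f_1,\ldots,f_N)\in C_u$.
\end{proof}

\section{Shrinking a consistent family}

Fix a consistent family $(C_u)$. A \emph{piece} is a pair $(u,D)$, where $D$ is a nonempty,
$u$-closed, absorbing, proper subset of $C_u$.

\begin{lemma}\label{step}
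Suppose $(u,D)$ is a piece, $w$ is adjacent to $u$, and $F=C_w\cap D^w$. Then either $F=C_w$ or $(w,F)$
is a piece.
\end{lemma}

\begin{proof}
The set $F$ is $w$-closed. Take $f\in D$. By (C2) there is $g\in C_w$ with $g\sim_u f$. Since $D$ is
$u$-closed, $g\in D$, and so $F\ne\varnothing$.

An intersection of absorbing sets is absorbing, so it suffices to check that $D^w$ is absorbing. Let
$g_1,\ldots,g_N\in S$, where $g_j\in D^w$ for all $j\ne l$. Choose $f_j\in D$ with $f_j\sim_w g_j$ for
$j\ne l$, and put $f_l=g_l$. Then $t(g_1,\ldots,g_N)\sim_w t(f_1,\ldots,f_N)\in D$.
\end{proof}

In the second case of Lemma \ref{step} we draw an arc $(u,D)\to(w,F)$. This makes the set of pieces a finite digraph.

\begin{lemma}\label{cycle}
Suppose that each of the pieces $(u,D)$ and $(u,D')$ is reachable from the other. Then $D=D'$.
\end{lemma}

\begin{proof}
By symmetry it suffices to show that every $g\in D'$ lies in $D$. We may assume that the two pieces
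lie on a closed walk of length $p\ge1$. Repeat it to get a $p$-periodic walk
$$(u,D)=(u_0,D_0)\to(u_1,D_1)\to(u_2,D_2)\to\cdots,\qquad D_i=C_{u_i}\cap (D_{i-1})^{u_i}.$$
A \emph{chain} is a sequence $(h_i)$ of elements of $S$, indexed by an interval of nonnegative integers, in which
consecutive terms satisfy $h_{i-1}\sim_{u_i}h_i$. Let $\approx$ be the equivalence relation on $S$
generated by $\sim_{u_1},\ldots,\sim_{u_p}$. Put $L=p|S|$ and $M=NL$.

All terms of a chain are $\approx$-equivalent. Conversely, any two $\approx$-equivalent functions are
the first and last terms of a chain on any given interval $[a,a+L]$. Indeed, they are joined by fewer than
$|S|$ steps, each along one of the relations $\sim_{u_i}$. We can make one such step in each period
and stand still at all other indices.

Since $D_i\subseteq(D_{i-1})^{u_i}$, every element of $D_i$ is the last term of a chain that runs
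through $D_0,\ldots,D_i$. Applied to $g\in D'$, this gives $f\in D$ with $f\approx g$. Applied to
$f\in D=D_M$, it gives a chain
$$f_0,\ldots,f_M=f,\qquad f_i\in D_i.$$
Starting from $g\in C_u=C_{u_M}$ and going backwards by (C2), we also get a chain
$$g_0,\ldots,g_M=g,\qquad g_i\in C_{u_i}.$$
All $f_i$ and $g_i$ lie in one class of $\approx$. So for each $j=1,\ldots,N$ there is a chain
$h^j_0,\ldots,h^j_M$ that passes from the first chain to the second during the $j$-th interval of
length $L$:
$$h^j_i=f_i\ \text{ for } i\le(j-1)L,\qquad h^j_i=g_i\ \text{ for } i\ge jL.$$

Put $h_i=t(h^1_i,\ldots,h^N_i)$. Since $t$ acts pointwise, $(h_i)$ is a chain, and $h_0=f_0$, $h_M=g$. For each $i$
there is at most one $j$ with $(j-1)L<i<jL$, and for all other $j$ we have $h_i^j\in C_{u_i}$. As $C_{u_i}$ is absorbing,
$h_i\in C_{u_i}$. Now $h_0\in D_0$, and $h_{i-1}\in D_{i-1}$ implies
$h_i\in C_{u_i}\cap(D_{i-1})^{u_i}=D_i$. Therefore $g=h_M\in D_M=D$.
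\end{proof}

\begin{proof}[Proof of Theorem \ref{minimal}]
Assume that some $C_u$ contains more than one class of $\sim_u$. Each class is absorbing, because
$t$ is a near-unanimity function. So the digraph of pieces is nonempty, and it has a strongly
connected component $K$ that no arc leaves. By Lemma \ref{cycle}, $K$ contains at most one piece for
each scope. Put
$$C'_u=\begin{cases}D,&\text{if }(u,D)\in K,\\ C_u,&\text{if $K$ has no piece with the scope $u$.}\end{cases}$$
The family $(C'_u)$ satisfies (C1) and is strictly smaller than $(C_u)$.

Let $u$ and $w$ be adjacent. If $C'_u=C_u$, then $C'_w\subseteq C_w\subseteq(C'_u)^w$. Otherwise
$(u,C'_u)\in K$. By Lemma \ref{step} and the choice of $K$, the set $C_w\cap(C'_u)^w$ is then equal to $C_w$ or to
$C'_w$, and again $C'_w\subseteq(C'_u)^w$. So $(C'_u)$ is consistent, which contradicts the
minimality of $(C_u)$.
\end{proof}

\end{document}
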